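\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\RN}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sX}{\mathsf X}
\newcommand{\sW}{\mathsf W}
\newcommand{\sC}{\mathsf C}
\newcommand{\g}{\mathsf g}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
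\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}_{k,\ell}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Fluctuations for Walsh-quantized baker's maps]{Matrix element fluctuations of all square-integrable observables for Walsh-quantized baker's maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the matrix element fluctuations of the Walsh-quantized baker's maps with no regularity assumption on the observable and no restriction on the quantization parameter. For almost every sequence of Haar random eigenbases, and simultaneously for all real $a\in L^2(\T^2)$, the empirical distribution of the scaled diagonal matrix elements is asymptotic to an explicit mixture of two Gaussians, whose common variance is the classical variance of $a$ averaged over Planck cells. This extends a theorem of Shou, which gives convergence in probability for one Lipschitz observable at a time. The space $L^2$ cannot be replaced by any $L^p$ with $p<2$. We also find the critical regularity for the variance to be given by the classical correlations of $a$ itself. For Lipschitz observables we obtain the convergence rate $N^{-1/2}$ up to logarithms, where $N$ is the dimension and the exponent is optimal, and a Gumbel law for the largest fluctuation, which gives the exact rate in quantum unique ergodicity.
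\end{abstract}

\maketitle

\section{Introduction}

For a quantized ergodic map of the torus $\T^2$, quantum ergodicity says that most diagonal matrix elements of an observable in an eigenbasis approach its phase space average as the dimension $N$ grows. The prediction of \cite{FP,EFK} for generic chaotic systems is that the deviations have size $N^{-1/2}$ and are Gaussian, with variance equal to the sum of the classical autocorrelations of the observable. The general rigorous bound on the mean square deviation, or \emph{quantum variance}, is only logarithmic \cite{Ze}, and it is attained by some eigenbases of quantum cat maps \cite{Sc}. Finer results are known for arithmetic systems \cite{KR,LS}, which depart from the generic prediction, and for Wigner matrices, where Gaussian fluctuations hold for very general observables \cite{CES}.

The Walsh-quantized baker's maps are quantized chaotic maps for which the prediction can be tested. Their eigenspaces are very large, and it is natural to choose a basis of each one according to Haar measure. Shou proved quantum unique ergodicity (QUE) for such bases in \cite{Sh1}. In \cite[Theorem 1.1]{Sh2} she proved that, for a fixed Lipschitz observable and a quantization parameter with $\min(\ell,k-\ell)\ge3\log_Dk$, the scaled quantum variance and the empirical distribution of the fluctuations converge in probability. The limit is Gaussian, except for the $4$-baker's map, where it is a mixture of two Gaussians. That paper also bounds the largest deviation by $N^{-1/2+\delta}$ with high probability.

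In this paper we remove both hypotheses of that theorem, and show that a single event of probability one serves all observables. We then find the rate of convergence and the exact size of the largest deviation.

Fix $D\ge2$. We identify $(q,p)\in\T^2$ with its sequence of base $D$ digits $x_n\in\Z_D$, where $q=0.x_1x_2\cdots$ and $p=0.x_0x_{-1}\cdots$. The $D$-baker's map $B$ and the digit reflection $R$ are the commuting measure-preserving maps
\[
(Bx)_n=x_{n+1},\qquad (Rx)_n=-x_n \bmod D.
\]
Let $N=D^k$, and let $\hat F=D^{-1/2}(e^{-2\pi imn/D})_{m,n\in\Z_D}$. The Walsh-quantized baker's map \cite{AN} is the unitary operator on $(\C^D)^{\otimes k}$ given by
\[
U(v_1\otimes\cdots\otimes v_k)=v_2\otimes\cdots\otimes v_k\otimes\hat F^\dagger v_1 .
\]
For $0\le\ell\le k$, fixing the digits $x_{\ell-k+1},\dots,x_\ell$ defines a rectangle of area $1/N$, which we call a \emph{cell}. Its coherent state is
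\begin{equation}\label{eq:cs}
|x_1\rangle\otimes\cdots\otimes|x_\ell\rangle\otimes\hat F^\dagger|x_{\ell-k+1}\rangle\otimes\cdots\otimes\hat F^\dagger|x_0\rangle=U^{k-\ell}|x_{\ell-k+1},\dots,x_\ell\rangle .
\end{equation}
The operator $\Op(a)$ multiplies each coherent state by the average of $a$ over the corresponding cell.

\subsection{Main results}

For every $k$, let $(\varphi_j)_{j=1}^N$ be an orthonormal eigenbasis of $U$, chosen independently in each eigenspace according to Haar measure. The dependence between different values of $k$ is arbitrary. For a real observable $a$, put $a_0=a-\int a$ and
\[
F_j=\sqrt N\,\langle\varphi_j|\Op(a_0)|\varphi_j\rangle,\qquad \mu_k=\frac1N\sum_{j=1}^N\delta_{F_j}.
\]
Whenever the series converges, the classical variance is
\begin{equation}\label{eq:V}
V(a)=\sum_{t\in\Z}\int_{\T^2}a_0\cdot\big(a_0\circ B^t+\one_{D\ge3}\,a_0\circ B^tR\big).
\end{equation}
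Let $a_{k,\ell}$ be obtained by averaging $a_0$ over each cell, and let $\mathcal C_{k,\ell}$ be the union of the cells fixed by $R$. Define
\[
V_k=V(a_{k,\ell}),\qquad m_k=\sqrt N\int_{\mathcal C_{k,\ell}}a_0,\qquad \gamma_k=\tfrac12\RN(m_k,V_k)+\tfrac12\RN(-m_k,V_k).
\]
These are purely classical quantities, and the series for $V_k$ has finitely many nonzero terms. We write $\W_p$ for the $p$-Wasserstein distance. Convergence in $\W_2$ means weak convergence together with convergence of the second moment.

\begin{thm}\label{thm:main}
Let $D\ge2$. With probability one, the following holds for every real $a\in L^2(\T^2)$ and every sequence $0\le\ell(k)\le k$. As $k\to\infty$,
\begin{equation}\label{eq:main}
\W_2(\mu_k,\gamma_k)=o\big(1+\sqrt{V_k}\big).
\end{equation}
In particular,
\begin{equation}\label{eq:mainvar}
\Big(\frac1N\sum_{j=1}^NF_j^2\Big)^{1/2}=\big(V_k+m_k^2\big)^{1/2}+o\big(1+\sqrt{V_k}\big),
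\end{equation}
and $\mu_k$ converges in $\W_2$ if and only if $V_k$ and $|m_k|$ have finite limits.
\end{thm}

Thus whether the fluctuations obey the classical prediction is a question about the classical map alone. Let $\epsilon_n(a)$ be the $L^2$ distance from $a$ to the functions that are constant on the squares of the grid $D^{-n}\Z^2$, and consider the condition
\begin{equation}\label{eq:H}
\sum_{n\ge1}n^{-1/2}\epsilon_n(a)<\infty .
\end{equation}
It holds for H\"older functions, for indicators of sets with piecewise smooth boundary, and for functions with modulus of continuity $O(|\log\delta|^{-\beta})$ for some $\beta>1/2$.

\begin{cor}\label{cor:main}
With probability one, the following holds for every real $a\in L^2(\T^2)$ satisfying \eqref{eq:H} and every $\ell(k)$ with $\min(\ell,k-\ell)\to\infty$.
\begin{enumerate}[(i)]
\item Suppose that $D=2$, or $D$ is odd, or $D\ge6$ and $a$ is bounded. Then $\mu_k\to\RN(0,V(a))$ weakly and $\frac1N\sum_jF_j^2\to V(a)$.
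\item Suppose that $D=4$ and $a$ is continuous. Let $m$ be the mean of $a_0$ when the digits are independent and uniform on $\{0,2\}$. Then $\mu_k\to\frac12\RN(m,V(a))+\frac12\RN(-m,V(a))$ weakly and $\frac1N\sum_jF_j^2\to V(a)+m^2$.
\end{enumerate}
\end{cor}

For Lipschitz observables we have quantitative results. Here and below, $\g$ is a standard real Gaussian variable.

\begin{thm}\label{thm:rate}
Let $a$ be real and Lipschitz, and let $\ell(k)$ be any sequence with $\liminf V_k>0$. (This holds if $V(a)>0$ and $\min(\ell,k-\ell)\to\infty$.) Then as $k\to\infty$:
\begin{enumerate}[(i)]
\item The variables $\W_1(\mu_k,\gamma_k)$ and $\frac1N\sum_jF_j^2-V_k-m_k^2$ are $O(k^4N^{-1/2})$ in $L^2(\P)$, and $O(k^5N^{-1/2})$ almost surely.
\item We have $N\Var\big(\frac1N\sum_jF_j^2\big)=2V_k^2+o(1)$. In particular, the power of $N$ in the $L^2(\P)$ bound for the quantum variance is optimal.
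\item Let $\varsigma_j=\pm1$ be the eigenvalue of $U^{2k}$ on $\varphi_j$, and define $b_N\sim\sqrt{2\log N}$ by $\P[|\g|>b_N]=1/N$. For every $y\in\R$,
\[
\P\Big[\max_j|F_j-\varsigma_jm_k|\le\sqrt{V_k}\,\Big(b_N+\frac y{b_N}\Big)\Big]\to\exp(-e^{-y}).
\]
Consequently, in probability,
\[
\max_j\Big|\langle\varphi_j|\Op(a)|\varphi_j\rangle-\int_{\T^2}a\Big|=(1+o(1))\sqrt{\frac{2V_k\log N}{N}} .
\]
\end{enumerate}
\end{thm}

The last result shows that ``with probability one'' cannot be replaced by ``for every eigenbasis'', that the exponent $1/2$ in \eqref{eq:H} is critical, and that $L^2$ is the largest $L^p$ space for which Theorem~\ref{thm:main} holds.

\begin{prop}[sharpness]\label{prop:sharp}
Let $D\ge2$.
\begin{enumerate}[(i)]
\item The maximum of $\frac1N\sum_jF_j^2$ over all orthonormal eigenbases is $NV_k/(2k)$ if $D=2$, and $NV_k/(4k)$ if $D\ge3$.
\item There is an observable with $\epsilon_n(a)=O(n^{-1/2})$ for which all terms of \eqref{eq:V} with $t\ne0$ vanish and $V(a)=1$, but almost surely
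\[
\mu_k\to\RN\Big(0,\frac1{\pi^2}\log^2\frac\theta{1-\theta}\Big)\qquad\text{whenever }\ell/k\to\theta\in(0,1).
\]
\item There is $a\in\bigcap_{p<2}L^p(\T^2)$ for which \eqref{eq:main}, with $\ell=\lfloor k/2\rfloor$, almost surely fails.
\end{enumerate}
\end{prop}

\begin{rmk}
\begin{enumerate}[leftmargin=*]
\item In \cite[Theorem 1.1]{Sh2}, the map $R$ is stated to be $(q,p)\mapsto(1-q,1-p)$, which acts on digits by $x\mapsto D-1-x$. The computation in the proof of \cite[Lemma 3.3]{Sh2} produces $x\mapsto-x\bmod D$, and that theorem should be read with the latter map, as in \eqref{eq:V}. The distinction matters. For $D=3$ and $a=\sin2\pi q$, the geometric reflection would give variance zero. However, the frequency consisting of a single digit $1$ contributes $2(9/8\pi)^2$ to the sum of squares \eqref{eq:Vb} below.
\item We consider only diagonal matrix elements; for off-diagonal ones see \cite[Theorem 1.3]{Sh2}. We do not construct an explicit eigenbasis satisfying Theorem~\ref{thm:main}, and we have not optimized the powers of $k$ in Theorem~\ref{thm:rate}.
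\end{enumerate}
\end{rmk}

\subsection{Outline and notation}
\begin{itemize}
\item Section~\ref{sec:bg} contains the background on the classical and quantum maps and on Haar measure, and describes the method.
\item Section~\ref{sec:time} proves an exact variance formula and the trace estimates.
\item Section~\ref{sec:ind} applies them to individual eigenspaces.
\item Section~\ref{sec:unif} proves a law of large numbers that is uniform in the observable.
\item Section~\ref{sec:asym} proves Theorem~\ref{thm:main}, Corollary~\ref{cor:main} and Proposition~\ref{prop:sharp}.
\item Section~\ref{sec:rate} proves Theorem~\ref{thm:rate}.
\end{itemize}
We write $\|\cdot\|$ for the $L^2(\T^2)$ norm of a function and for the operator norm of a matrix, and $|\cdot|_p$ for the unnormalized $\ell^p$ norm of a vector. The constants $C,c>0$ depend only on $D$, and also on the observable once one has been fixed. We always take $k$ large. No estimate depends on $\ell$, except through the lower bound on $V_k$ in Section~\ref{sec:rate}.

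\section{Background and preliminaries}\label{sec:bg}

\subsection{Classical baker's map}

For finitely supported $\xi:\Z\to\Z_D$, let $w_\xi(x)=\exp(\frac{2\pi i}D\sum_n\xi_nx_n)$. These Walsh functions form an orthonormal basis of $L^2(\T^2)$, and we write $a=\sum\hat a(\xi)w_\xi$. If $\sigma$ is the right shift, then $w_\xi\circ B=w_{\sigma\xi}$ and $w_\xi\circ R=w_{-\xi}$. The function $a_{k,\ell}$ retains exactly the nonzero frequencies supported in $[\ell-k+1,\ell]$, and
\[
\epsilon_n(a)^2=\sum_{\supp\xi\not\subset[1-n,n]}|\hat a(\xi)|^2 .
\]
Every nonzero frequency has exactly one translate in $\Xi=\{\xi\ne0:\min\supp\xi=1\}$. Put $\nu=1$ if $D=2$, and $\nu=2$ if $D\ge3$.

\begin{lem}\label{lem:classical}
If $a$ is real and satisfies \eqref{eq:H}, then \eqref{eq:V} converges absolutely and
\begin{equation}\label{eq:Vb}
V(a)=\nu\sum_{\xi\in\Xi}b_a(\xi)^2,\qquad b_a(\xi):=\Re\sum_{t\in\Z}\hat a(\sigma^t\xi).
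\end{equation}
Moreover, $V(a_{k,\ell})$ is bounded, and tends to $V(a)$ as $\min(\ell,k-\ell)\to\infty$.
\end{lem}

\begin{proof}
Put $\pi_t^2=\sum_{\xi\in\Xi}|\hat a(\sigma^t\xi)|^2$. Then $\sum_{|t|>n}\pi_t^2\le\epsilon_n(a)^2$. Since $\epsilon_n$ is nonincreasing, Cauchy--Schwarz on dyadic blocks and \eqref{eq:H} give $\sum_t\pi_t<\infty$. (This is Hannan's condition \cite{Ha} from the classical central limit theorem.) By Minkowski's inequality,
\[
\sum_{\xi\in\Xi}\Big(\sum_t|\hat a(\sigma^t\xi)|\Big)^2\le\Big(\sum_t\pi_t\Big)^2<\infty .
\]
We may therefore expand \eqref{eq:V} by Parseval's identity and rearrange. With $\beta(\xi)=\sum_t\hat a(\sigma^t\xi)$ we get $V(a)=\sum_{\xi\in\Xi}(|\beta(\xi)|^2+\one_{D\ge3}\beta(\xi)^2)$. This is \eqref{eq:Vb}, because $\beta(-\xi)=\overline{\beta(\xi)}$. The last assertion follows by dominated convergence.
\end{proof}

\subsection{Quantum baker's map}

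We have $U^k=(\hat F^\dagger)^{\otimes k}$ and $U^{2k}|x\rangle=|-x\rangle$ for $x\in\Z_D^k$. So $U$ has period $Q=2\nu k$. For $\alpha\in\Z/Q\Z$, the projection onto the eigenspace $E_\alpha$ with eigenvalue $e^{2\pi i\alpha/Q}$ is
\begin{equation}\label{eq:P}
P_\alpha=\frac1Q\sum_{t\bmod Q}e^{-2\pi i\alpha t/Q}U^t .
\end{equation}
Let $d_\alpha=\dim E_\alpha$, let $\alpha_j$ be the index of the eigenspace containing $\varphi_j$, and let $J_\pm=\{j:(-1)^{\alpha_j}=\pm1\}$.

Put $\eta(t)=\operatorname{dist}(t,2k\Z)$. This function takes each value at most four times in a period. The operator $U^t$ permutes the tensor factors and applies a power of $\hat F$ to each, and exactly $\eta(t)$ of these powers are odd. Hence
\begin{equation}\label{eq:disp}
|\langle x|U^t|y\rangle|\le D^{-\eta(t)/2}\qquad(x,y\in\Z_D^k).
\end{equation}

\subsubsection{Reduction to the position basis}
Let $\cL$ be the space of real mean-zero functions of $(x_1,\dots,x_k)$. For $f\in\cL$, let $A_f$ be the diagonal operator $A_f|x\rangle=f(x)|x\rangle$. By \eqref{eq:cs},
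\begin{equation}\label{eq:f}
\Op(a_0)=U^{k-\ell}A_fU^{\ell-k},\qquad\text{where } f=a_{k,\ell}\circ B^{k-\ell}\in\cL .
\end{equation}
We call this $f$ the \emph{symbol} of $a$. It satisfies $F_j=\sqrt N\langle\varphi_j|A_f|\varphi_j\rangle$, $V(f)=V_k$ and $\|f\|\le\|a\|$. Its nonzero Walsh coefficients are translates of coefficients of $a$, so
\begin{equation}\label{eq:long}
\sum_{\operatorname{diam}\supp\xi\ge2n}|\hat f(\xi)|^2\le\epsilon_n(a)^2 .
\end{equation}
Write $\|f\|_{\mathbb A}=\sum_\xi|\hat f(\xi)|$. There are $D^{2n}$ frequencies supported in $[1-n,n]$. If $a$ is Lipschitz, then $\epsilon_n(a)\le CD^{-n}$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:wiener}
\|f\|_{\mathbb A}\le\sum_{n=1}^kD^n\epsilon_{n-1}(a)\le Ck .
\end{equation}

\subsubsection{Phase space translations}
On $\C^D$, let $\sZ|n\rangle=e^{2\pi in/D}|n\rangle$ and $\sX|n\rangle=|n+1\rangle$. For $v=(\xi,\zeta)\in\Z_D^k\times\Z_D^k$, put $\sW_v=\sZ^\xi\sX^\zeta=\bigotimes_i\sZ^{\xi_i}\sX^{\zeta_i}$. These operators form an orthogonal basis for the Hilbert--Schmidt inner product, and $\sW_v\sW_w$ equals $\sW_{v+w}$ up to a phase. We have $A_f=\sum\hat f(\xi)\sZ^\xi$. The orthogonal projection onto the diagonal matrices is
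\begin{equation}\label{eq:Pi}
\Pi(Y)=\frac1N\sum_{\xi\in\Z_D^k}\sZ^\xi Y\sZ^{-\xi}.
\end{equation}

The conjugation $Y\mapsto U^{-1}YU$ moves an operator on the factor $i<k$ to the factor $i+1$. It moves an operator $Y$ on the last factor to $\hat FY\hat F^\dagger$ on the first. Since $\hat F\sZ\hat F^\dagger=\sX$ and $\hat F\sX\hat F^\dagger=\sZ^{-1}$, we have, up to a phase,
\begin{equation}\label{eq:T}
U^{-1}\sW_vU=\sW_{Tv},\qquad T(v_1,\dots,v_{2k})=(-v_{2k},v_1,\dots,v_{2k-1}).
\end{equation}
Let $\sC_t\xi$ be the second half of the vector $T^t(\xi,0)$. Let $S_n$ be the truncated shift on $\Z_D^k$, given by $(S_n\xi)_i=\xi_{i-n}$ with $\xi_i=0$ for $i\notin[1,k]$. Then
\begin{equation}\label{eq:C}
\sC_t=\pm S_n,\qquad\text{where }n\equiv t-k\bmod 2k,\quad -k\le n<k,\quad |n|=k-\eta(t).
\end{equation}

\subsection{Random quadratic forms}

The first lemma collects standard facts about one random vector.

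\begin{lem}\label{lem:one}
Let $u$ be uniform on the unit sphere of $\C^d$, let $M$ be traceless and Hermitian, and put $s^2=\Tr M^2$ and $X=d\langle u|M|u\rangle$.
\begin{enumerate}[(i)]
\item We have $\E X=0$, $\E X^2=s^2d/(d+1)$, $\E|X|^p\le C_ps^p$ for $p\ge1$, and
\[
\W_1(X,\RN(0,s^2))\le C\|M\|,\qquad \W_2(X,\RN(0,s^2))\le C\|M\|^{1/3}s^{2/3}.
\]
\item Fix $L>1$. If $d\to\infty$ with $1/L\le s\le L$ and $\|M\|\le d^{-1/4}$, then $\P[X>sy]\sim\P[\g>y]$ uniformly for $1\le y\le L\sqrt{\log d}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $u=G/|G|_2$ with $G$ a standard complex Gaussian vector. Then $r=|G|_2^2/d$ is independent of $X$, with mean $1$ and variance $1/d$. Also
\[
S:=rX=\langle G|M|G\rangle=\sum_i\lambda_i(\mathsf e_i-1),
\]
where the $\lambda_i$ are the eigenvalues of $M$ and the $\mathsf e_i$ are independent standard exponential variables. Hence
\begin{equation}\label{eq:mgf}
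\E e^{\theta S}\le e^{\theta^2s^2}\qquad\text{for }|\theta|\,\|M\|\le1/2 .
\end{equation}
The statements about moments follow, since $X=\E[S\mid X]$ and $\E S^2=s^2$. The $L^1$ Berry--Esseen theorem for independent summands \cite[Chapter 4]{CGS} gives $\W_1(S,\RN(0,s^2))\le Cs^{-2}\sum|\lambda_i|^3\le C\|M\|$. Also $\E|S-X|\le s/\sqrt d\le\|M\|$. For the $\W_2$ bound, apply $\E Y^2\le(\E|Y|)^{2/3}(\E Y^4)^{1/3}$ to the difference $Y$ in a $\W_1$-optimal coupling.

For (ii), tilt the law by $e^{yS/s}$. The normalizing constant is $\exp(y^2/2+O(y^3\|M\|))$. Under the tilted law, the $\mathsf e_i$ are independent exponentials with means $(1-y\lambda_i/s)^{-1}$. So $S'=S/s-y$ has mean $O(y^2\|M\|)$ and variance $1+O(y\|M\|)$. By the Berry--Esseen theorem, its distribution function is within $O(y^2\|M\|)$ of that of $\g$. The function $z\mapsto e^{-yz}\one_{z>0}$ has total variation $2$, so
\[
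\P[S>sy]=e^{-y^2/2+o(1)}\big(\E[e^{-y\g}\one_{\g>0}]+O(y^2\|M\|)\big)\sim\P[\g>y].
\]
Here we used $\E[e^{-y\g}\one_{\g>0}]=e^{y^2/2}\P[\g>y]\ge c/y$. The same argument applies with $y(1\pm d^{-1/4})$ in place of $y$. Since $\P[|r-1|>d^{-1/4}]\le2e^{-c\sqrt d}$, the asymptotics pass from $S$ to $X$.
\end{proof}

To handle the dependence between eigenvectors we use a Brascamp--Lieb inequality of Barthe, Cordero-Erausquin, Ledoux and Maurey \cite[\S3.2]{BCLM}. Let $\mathbb G$ be a compact connected Lie group with a bi-invariant metric, let $\mathbb G_j$ be connected Lie subgroups, and let $p_j$ be the orthogonal projection of the Lie algebra of $\mathbb G$ onto the orthogonal complement of that of $\mathbb G_j$. If $\sum_jp_j\le2\operatorname{Id}$, then $\int\prod h_j\le\prod(\int h_j^2)^{1/2}$ for all nonnegative functions $h_j$ that are right invariant under $\mathbb G_j$.

\begin{lem}\label{lem:BL}
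Let $J\subset\{1,\dots,N\}$ and $\Sigma=\sum_{j\in J}\phi_j(\varphi_j)$, with $\phi_j$ real, bounded and measurable. Then $\Var\Sigma\le2\sum_{j\in J}\Var\phi_j(\varphi_j)$. If all $|\phi_j|\le1$, then $\P[|\Sigma-\E\Sigma|>t|J|]\le2e^{-|J|t^2/4}$.
\end{lem}

\begin{proof}
Take $\mathbb G=\mathcal U(d)$, and let $\mathbb G_j$ be the stabilizer of the $j$th coordinate vector. Then $p_j$ keeps the $j$th row and column of a matrix, so $\sum p_j\le2\operatorname{Id}$. The right invariant functions are the functions of the $j$th column. Using independence of the eigenspaces, we get
\[
\E e^{\theta(\Sigma-\E\Sigma)}\le\prod_{j\in J}\big(\E e^{2\theta(\phi_j-\E\phi_j)}\big)^{1/2}\qquad(\theta\in\R).
\]
Expanding to second order at $\theta=0$ gives the variance bound. If $|\phi_j|\le1$, Hoeffding's lemma bounds the right side by $e^{|J|\theta^2}$, which gives the tail bound.
\end{proof}

A variance bound of this type was proved by another method in \cite{GLTZ}. We also use two standard concentration inequalities. If $\Psi$ is $L$-Lipschitz on $\prod_\alpha\mathcal U(d_\alpha)$ for the Hilbert--Schmidt metric, then \cite[Theorem 5.17]{Me}
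\begin{equation}\label{eq:conc}
\P[\Psi\ge\E\Psi+t]\le\exp\big(-(\min_\alpha d_\alpha-2)t^2/(24L^2)\big).
\end{equation}
If $\Psi$ is a locally Lipschitz function of a standard Gaussian vector, then \cite[Theorem 2.2]{Pi}
\begin{equation}\label{eq:MP}
\E|\Psi-\E\Psi|^8\le C\,\E|\nabla\Psi|_2^8 .
\end{equation}

\subsection{Proof outline}

As in \cite{Sh2}, we use \eqref{eq:P} to express the mean and variance of $F_j$ through the traces $\Tr(A_fU^t)$ and $\Tr(A_fU^tA_fU^{-u})$. In that paper, the observable is approximated on small squares separately for each pair $(t,u)$. Summing the errors over a period is what requires regularity of $a$ and a logarithmic lower bound on $\min(\ell,k-\ell)$. We show instead that the whole sum of the error terms is bounded on $L^2$, uniformly in $k$. A density argument then covers every $a\in L^2$.

The passage to all observables at once needs a second idea, because $V$ is not continuous on $L^2$. We divide the Walsh frequencies into those that nearly fill the $k$ available digits and the rest. The first kind contribute little, since they have few translates. Modulo translation, the second kind span a space of dimension $o(N)$, and on this space the $N$ eigenvectors obey a uniform law of large numbers.

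\section{Time evolution and phase cancellation}\label{sec:time}

\subsection{An exact variance formula}

For $n\le k$, let $\cE_n\subset\cL$ be the space of sums $\sum b(\xi)w_\xi$ over the $\xi\in\Xi$ supported in $[1,n]$, with $b(\xi)=b(-\xi)\in\R$. Its dimension is at most $D^n$. For $f\in\cL$, put
\[
f^\flat=\sum_{\xi\in\Xi}b_f(\xi)w_\xi\in\cE_k .
\]
By \eqref{eq:Vb}, $V(f)=\nu\|f^\flat\|^2$. Also $g^\flat=g$ for $g\in\cE_k$.

\begin{lem}\label{lem:exact}
For $f\in\cL$ we have $P_\alpha A_fP_\alpha=P_\alpha A_{f^\flat}P_\alpha$, and
\begin{equation}\label{eq:exact}
\frac QN\sum_\alpha\Tr\big[(P_\alpha A_fP_\alpha)^2\big]=\frac1N\sum_{t\bmod Q}\Tr(A_fU^{-t}A_fU^t)=V(f).
\end{equation}
\end{lem}

\begin{proof}
Let $|t|\le k$. If $\xi$ and $\sigma^t\xi$ are both supported in $[1,k]$, then $U^{-t}\sZ^\xi U^t=\sZ^{\sigma^t\xi}$, with no phase. Also $U^{-2k}\sZ^\xi U^{2k}=\sZ^{-\xi}$. Thus $P_\alpha\sZ^\xi P_\alpha$ is unchanged by translating or negating $\xi$, which proves the first claim.

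If $\sigma^t\xi$ is not supported in $[1,k]$, then $\sC_t\xi\neq0$, and $U^{-t}\sZ^\xi U^t$ has zero diagonal. Therefore
\[
\frac1N\Tr(A_fU^{-t}A_gU^t)=\int f\cdot(g\circ B^t)\qquad(f,g\in\cL,\ |t|\le k).
\]
The integral vanishes for $|t|\ge k$. Sum over $-k\le t<k$ with $g=f$. For $D\ge3$, the other half of the period gives the same sum with $g=f\circ R$. This proves the second equality in \eqref{eq:exact}. The first follows from $\sum_\alpha P_\alpha A_fP_\alpha=Q^{-1}\sum_tU^{-t}A_fU^t$.
\end{proof}

\subsection{Traces with one observable}

Put $\tau_t(f)=N^{-1/2}\Tr(A_fU^t)$. We write $\sum'_t$ for a sum over the residues $t$ modulo $Q$ with $2k\nmid t$. The first inequality below is familiar from the character of the Weil representation \cite{Ho}.

\begin{lem}\label{lem:tr1}
\begin{enumerate}[(i)]
\item If $Q\nmid t$, then $|\Tr(\sW_vU^t)|^2\le\#\ker(T^t-1)\le N$ for all $v$.
\item Let $f\in\cL$. Then $|\tau_t(f)|\le\|f\|$ for $2k\nmid t$, and $\sum'_t|\tau_t(f)|^2\le C\|f\|^2$.
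\item If $f$ is the symbol of a Lipschitz observable, then $\sum'_t|\tau_t(f)|^2\le Ck^3N^{-1/2}$. If also $D=2$, then $|\tau_k(f)|\le CN^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For a unitary $Y$, the map $A\mapsto Y^{-1}AY$ on matrices has trace $|\Tr Y|^2$. For $Y=\sW_vU^t$, this map sends $\sW_w$ to $\sW_{T^tw}$ up to a phase. This proves the first inequality. Next, $T^t$ is a signed permutation of the coordinates with $h=\gcd(t,2k)$ cycles, so a fixed vector is determined by $h$ of its coordinates. If $2k\nmid t$, then $h\le k$. Otherwise $D\ge3$ and $T^t=-1$, and the kernel has $\gcd(2,D)^{2k}\le N$ elements.

(ii) Let $2k\nmid t$ and $\psi_t(x)=\langle x|U^t|x\rangle$. By \eqref{eq:Pi} and \eqref{eq:T},
\[
|\psi_t|_2^2=\frac1N\sum_\xi\Tr(U^{-t}\sZ^\xi U^t\sZ^{-\xi})\le\#\{\xi:T^t(\xi,0)=(\xi,0)\}=1,
\]
since every cycle of $T^t$ meets the last $k$ coordinates. As $|f|_2=\sqrt N\|f\|$, this gives $|\tau_t(f)|\le\|f\|$. The nonzero entries of $U^t$ have modulus exactly $D^{-\eta(t)/2}$, so $|\psi_t|_1\le D^{\eta(t)/2}$. With \eqref{eq:disp} we obtain
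\[
|\langle\psi_t|\psi_u\rangle|\le D^{-|\eta(t)-\eta(u)|/2}.
\]
The Gram matrix of the $\psi_t$ thus has bounded absolute row sums, and hence bounded norm. This proves (ii).

(iii) If $\#\ker(T^t-1)\le\sqrt N$, then (i) and \eqref{eq:wiener} give $|\tau_t(f)|\le CkN^{-1/4}$, which is sufficient. This covers $h\le k/2$. Otherwise $p=2k/h$ is $2$ or $3$, and $2k\mid pt$. If $Q\nmid pt$, then $D\ge3$ and $T^{pt}=-1$. Fixed vectors then satisfy $2v=0$, and there are at most $\gcd(2,D)^k\le\sqrt N$ of them. Two cases remain.

The first is $D=2$ and $t=k$. Since $\Tr\hat F=0$, only $\xi=(1,\dots,1)$ can have $\Tr(\sZ^\xi U^k)\ne0$. So (ii) and \eqref{eq:long} give $|\tau_k(f)|\le CN^{-1/2}$.

The second is $3\mid k$ and $t=\pm Q/3$. Now $U^t$ permutes the tensor factors in $k/3$ cycles, and the powers of $\hat F$ along each cycle multiply to $\hat F^{\mp Q/k}=\operatorname{Id}$. Hence $\Tr U^t=D^{k/3}\ne0$. For $w\in\ker(T^t-1)$, conjugation by $\sW_w$ multiplies $U^t$ by a phase, and this phase must be $1$ because the trace is preserved. For the same reason, $\Tr(\sZ^\xi U^t)\ne0$ forces $\sW_w$ to commute with $\sZ^\xi$, that is, $\sum_{n=1}^k\xi_nw_{k+n}=0$. Take $w=(1+T^t+T^{2t})e_{k+i}$, where $e_{k+i}$ is a coordinate vector. It has entries $\pm1$ at the three positions congruent to $k+i$ modulo $2k/3$, and zeros elsewhere. So $\xi_i\ne0$ forces $\xi_n\ne0$ for another $n\equiv i\bmod 2k/3$. Only frequencies whose support has diameter at least $2k/3$ therefore contribute to $\tau_t(f)$. By (ii) and \eqref{eq:long}, $|\tau_t(f)|\le CN^{-1/3}$.
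\end{proof}

Taking $v=0$ in (i) gives
\begin{equation}\label{eq:dim}
\vartheta_\alpha:=\frac N{Qd_\alpha}=1+O(kN^{-1/2}),\qquad |J_\pm|=\tfrac12\big(N\pm\Tr U^{Q/2}\big)=\tfrac N2+O(\sqrt N).
\end{equation}

\subsection{Traces with two observables}

The next estimate is the main deterministic input. It needs no regularity, and it is summable over all pairs of distinct times.

\begin{lem}\label{lem:tr2}
If $t\not\equiv u\bmod Q$ and $f,g\in\cL$, then
\[
\frac1N\big|\Tr(A_fU^tA_gU^{-u})\big|\le2^{-\max(\eta(t),\eta(u))/2}\,\|f\|\,\|g\| .
\]
\end{lem}

\begin{proof}
The map $\Gamma(Y)=U^tYU^{-u}$ is unitary for the Hilbert--Schmidt inner product, and the left side is at most $\|\Pi\Gamma\Pi\|\,\|f\|\,\|g\|$. By \eqref{eq:Pi},
\[
\Gamma^{-1}\Pi\Gamma(Y)=\frac1N\sum_\xi(U^{-t}\sZ^\xi U^t)\,Y\,(U^{-u}\sZ^\xi U^u)^{-1}.
\]
Let $Y$ be diagonal. Each summand has the same Hilbert--Schmidt norm as $Y$, and is a diagonal matrix times $\sX^{(\sC_t-\sC_u)\xi}$. It is annihilated by $\Pi$ unless $(\sC_t-\sC_u)\xi=0$. Hence
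\[
\|\Pi\Gamma\Pi\|^2=\|\Pi\Gamma^{-1}\Pi\Gamma\Pi\|\le\frac{\#\ker(\sC_t-\sC_u)}N=\frac1{\#\operatorname{Im}(\sC_t-\sC_u)} .
\]
By symmetry assume $\eta(t)\ge\eta(u)$, and write $\sC_t=\pm S_n$ and $\sC_u=\pm S_{n'}$ as in \eqref{eq:C}.

Suppose that $n\ne n'$. Restrict $\sC_t-\sC_u$ to the $\eta(t)$ rows and $\eta(t)$ columns in which $S_n$ has a nonzero entry. The resulting matrix is triangular with diagonal entries $\pm1$, so it is invertible over $\Z_D$. The image therefore has at least $D^{\eta(t)}$ elements.

Suppose that $n=n'$. Then $D\ge3$ and $u\equiv t+2k\bmod Q$, so $\sC_t-\sC_u=\pm2S_n$. The image has $(D/\gcd(2,D))^{\eta(t)}\ge2^{\eta(t)}$ elements.
\end{proof}

\section{Individual means and variances}\label{sec:ind}

For $f\in\cL$, define a number and a traceless operator on $E_\alpha$ by
\[
c_\alpha(f)=\frac{\sqrt N}{d_\alpha}\Tr(A_fP_\alpha),\qquad M_\alpha(f)=\frac1{d_\alpha}\big(\sqrt N\,P_\alpha A_fP_\alpha-c_\alpha(f)P_\alpha\big).
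\]
Put $s_\alpha(f)^2=\Tr [M_\alpha(f)^2]$ and $X_j(f)=d_{\alpha_j}\langle\varphi_j|M_{\alpha_j}(f)|\varphi_j\rangle$. If $f$ is the symbol of $a$, then
\begin{equation}\label{eq:split}
F_j=(-1)^{\alpha_j}m_k+\delta_{\alpha_j}+X_j(f),\qquad\text{where }\delta_\alpha:=c_\alpha(f)-(-1)^\alpha m_k .
\end{equation}

\begin{prop}\label{prop:param}
The following estimates are uniform in $\alpha$ and $\ell$.
\begin{enumerate}[(i)]
\item For all $f\in\cL$, we have $|c_\alpha(f)|\le CN^{1/4}\|f\|$ and $\|M_\alpha(f)\|\le C\|f\|$. For all $g\in\cE_k$, we have $s_\alpha(g)\le C\|g\|$.
\item If $f$ is the symbol of a Lipschitz observable, then $m_k$ and $V_k$ are bounded, and
\[
\|M_\alpha(f)\|\le\frac{Ck}{\sqrt N},\qquad |s_\alpha(f)^2-V_k|\le\frac{Ck^4}{\sqrt N},\qquad \frac1N\sum_j\delta_{\alpha_j}^2\le\frac{Ck^3}{\sqrt N}.
\]
\item If $f$ is the symbol of a fixed $a\in L^2$, then the three left sides in (ii) tend to zero, and $m_k=o(N^{1/4})$.
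\end{enumerate}
\end{prop}

\begin{proof}
\emph{Means.} If $D=2$, then $\mathcal C_{k,\ell}=\T^2$ and $m_k=0$. If $D\ge3$, then $m_k=\tau_{2k}(f)$, and $\mathcal C_{k,\ell}$ has area $\gcd(2,D)^k/N\le N^{-1/2}$. So for $D\ge 3$,
\begin{equation}\label{eq:m}
|m_k|\le\min\big(\|f\|_\infty,\ N^{1/4}\|f\|,\ N^{1/4}\|a_0\one_{\mathcal C_{k,\ell}}\|\big),
\end{equation}
and the last norm tends to zero. Since $\tau_0(f)=0$, formula \eqref{eq:P} gives
\begin{equation}\label{eq:c}
c_\alpha(f)=\vartheta_\alpha\Big((-1)^\alpha m_k+{\sum_t}'e^{-2\pi i\alpha t/Q}\tau_t(f)\Big).
\end{equation}
Every $f\in\cL$ is a symbol, so \eqref{eq:m} and Lemma~\ref{lem:tr1}(ii) prove the bound on $c_\alpha$. By \eqref{eq:dim} and Parseval's identity in $\alpha$,
\begin{equation}\label{eq:delta}
\frac1N\sum_j\delta_{\alpha_j}^2\le C\Big(\frac{k^2m_k^2}N+{\sum_t}'|\tau_t(f)|^2\Big).
\end{equation}
The Lipschitz bound follows from Lemma~\ref{lem:tr1}(iii). Lipschitz functions are dense in $L^2$, and the symbol map is a linear contraction. So Lemma~\ref{lem:tr1}(ii) shows that \eqref{eq:delta} tends to zero for every $a\in L^2$.

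\emph{Operator norms.} We use a $TT^*$ argument, like the one for eigenfunctions on regular graphs in \cite{BL}. Interpolating between \eqref{eq:disp} and unitarity gives $\|U^t\|_{\ell^{4/3}\to\ell^4}\le D^{-\eta(t)/4}$. Hence
\[
\|P_\alpha\|_{\ell^2\to\ell^4}^2=\|P_\alpha\|_{\ell^{4/3}\to\ell^4}\le C/Q .
\]
For a unit vector $\varphi\in E_\alpha$, it follows that $|\langle\varphi|A_f|\varphi\rangle|\le|f|_2|\varphi|_4^2\le C\sqrt N\|f\|/Q$. Using also $\|A_f\|=\|f\|_\infty$, we get
\[
\|M_\alpha(f)\|\le\frac{2\sqrt N}{d_\alpha}\|P_\alpha A_fP_\alpha\|\le C\min\big(\|f\|,\ kN^{-1/2}\|f\|_\infty\big).
\]
This proves the claims about $\|M_\alpha\|$, with density used again for (iii).

\emph{Variances.} Define the bilinear form
\[
\Delta_\alpha(f,g)=\frac1N\sum_{t\not\equiv u\bmod Q}e^{-2\pi i\alpha(t-u)/Q}\Tr(A_fU^tA_gU^{-u}).
\]
By \eqref{eq:P} and \eqref{eq:exact}, we have $s_\alpha(f)^2=\vartheta_\alpha^2(V(f)+\Delta_\alpha(f,f))-c_\alpha(f)^2/d_\alpha$, and $V(f)\le Q\|f\|^2$. Moreover,
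\[
|\Delta_\alpha(f,g)|\le C\|f\|\,\|g\|,\qquad |\Delta_\alpha(f,g)|\le Q^2N^{-1/2}\|f\|_{\mathbb A}\|g\|_{\mathbb A}.
\]
The first bound follows from Lemma~\ref{lem:tr2}, because only $O(n+1)$ pairs have $\max(\eta(t),\eta(u))=n$. The second follows from Lemma~\ref{lem:tr1}(i), because $\sZ^\xi U^t\sZ^{\xi'}U^{-u}$ is a phase times some $\sW_vU^{t-u}$. Therefore
\[
s_\alpha(f)^2=V(f)+\Delta_\alpha(f,f)+O(k^2N^{-1/2}\|f\|^2).
\]
Now (i) follows from $V(g)=\nu\|g\|^2$ on $\cE_k$, and (ii) from \eqref{eq:wiener} and Lemma~\ref{lem:classical}. Part (iii) follows by density, since the forms $\Delta_\alpha$ are uniformly bounded on $L^2$.
\end{proof}

\section{Uniformity in the observable}\label{sec:unif}

For $1\le K\le N$ and $n\le k$, define
\[
\Lambda(K,n)=\sup\Big\{\Big(\sum_{j\in J}X_j(g)^2\Big)^{1/2}:\ |J|\le K,\ g\in\cE_n,\ \|g\|\le1\Big\}.
\]
The next bound is modeled on one of Adamczak, Litvak, Pajor and Tomczak-Jaegermann for independent log-concave vectors \cite[\S3]{ALPT}. Step 3 of the proof is a version of their decoupling and chaining argument.

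\begin{lem}\label{lem:sparse}
We have $\E\Lambda(K,n)\le C\big(D^{n/2}+\sqrt K\log(eN/K)+kN^{1/4}\big)$.
\end{lem}

\begin{proof}
\emph{Step 1: comparison with independent vectors.} We use the standard comparison through the polar decomposition. Let $\mathbf G$ be a $d\times d$ matrix of independent standard complex Gaussians, with columns $G_j$. Write $\mathbf G=\mathbf UH$, where $H=(\mathbf G^\dagger\mathbf G)^{1/2}$. Then $\mathbf U$ is Haar distributed and independent of $H$, and the law of $H$ is invariant under unitary conjugation. Hence
\[
\E[He_je_j^\dagger H]=\beta e_je_j^\dagger+\beta'\operatorname{Id},\qquad \beta+\beta'=\E H_{11}^2,\qquad \beta+d\beta'=d .
\]
In particular $\beta'\le d/(d-1)\le2$. The normalized traces of $H^2$ and $H^4$ have means $d$ and $2d^2$, so H\"older's inequality gives $(\E H_{11})^2=(\E\Tr H/d)^2\ge d/2$. Thus $\beta\ge d/3$ for $d\ge12$. For traceless $M$,
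\[
\E\big[\langle G_j|M|G_j\rangle\bigm|\mathbf U\big]=\beta\,\langle\mathbf Ue_j|M|\mathbf Ue_j\rangle .
\]

Apply this in every eigenspace. We obtain independent standard Gaussian vectors $G_j\in E_{\alpha_j}$, and define independent centered random vectors $Y_j\in\cE_n$ by
\[
\langle Y_j,g\rangle=\langle G_j|M_{\alpha_j}(g)|G_j\rangle\qquad(g\in\cE_n).
\]
Write $Yv=\sum v_jY_j$. Let $\Theta$ be the set of $v\in\R^N$ with $|v|_2\le1$ and at most $K$ nonzero entries. By duality and Jensen's inequality,
\[
\E\Lambda(K,n)\le3\,\E\Lambda_Y,\qquad \Lambda_Y:=\sup_{v\in\Theta}\|Yv\| .
\]
By \eqref{eq:mgf} and Proposition~\ref{prop:param}(i),
\begin{equation}\label{eq:subexp}
\E e^{\langle Y_j,g\rangle}\le e^{C\|g\|^2}\qquad\text{for }\|g\|\le c .
\end{equation}

\emph{Step 2: the lengths of the $Y_j$.} Summing $s_\alpha(g)^2$ over an orthonormal basis of $\cE_n$ gives $\E\|Y_j\|^2\le CD^n$. As a function of $G=G_j$, the norm $\|Y_j\|$ is locally Lipschitz, with gradient of length at most
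\[
2\sup_{\|g\|\le1}|M_\alpha(g)G|_2\le\frac2{d_\alpha}\big(N|G|_\infty+CN^{1/4}|G|_2\big)\le Ck|G|_\infty .
\]
The position coordinates of $G$ are Gaussian with variance at most $1$, so $\E|G|_\infty^8\le CN$. By \eqref{eq:MP}, $\E\big|\|Y_j\|-\E\|Y_j\|\big|^8\le Ck^8N$. Summing over $j$ gives
\begin{equation}\label{eq:maxY}
\big(\E\max_j\|Y_j\|^2\big)^{1/2}\le C(D^{n/2}+kN^{1/4}).
\end{equation}

\emph{Step 3: the cross terms.} Let $Y'$ be an independent copy of $Y$. The sum $\sum_{i\ne j}v_iv_j\langle Y_i,Y_j\rangle$ is four times the average, over all subsets $I$, of the same sum restricted to $i\in I$ and $j\notin I$. For fixed $I$, we may replace $(Y_j)_{j\notin I}$ by $(Y'_j)_{j\notin I}$ without changing the law. Hence
\begin{equation}\label{eq:dec}
\E\Lambda_Y^2\le\E\max_j\|Y_j\|^2+4\,\E\sup_{v,v'\in\Theta}\langle Yv,Y'v'\rangle .
\end{equation}

Order the entries of $v$ by decreasing modulus, and let $v^{(i)}$ consist of the entries with ranks in $[2^i,2^{i+1})$. Then $v^{(i)}$ has at most $2^i$ nonzero entries, each of modulus at most $2^{-i/2}$. Do the same for $v'$, and group the terms $\langle Yv^{(i)},Y'v'^{(i')}\rangle$ by the value of $\max(i,i')$. By symmetry, the last expectation in \eqref{eq:dec} is at most $2\sum_{2^i\le K}\E\Sigma_i$, where $\Sigma_i=\sup\langle Yz,Y'z'\rangle$. In this supremum, $z$ has at most $2^i$ nonzero entries and $|z|_\infty\le2^{-i/2}$, while $z'\in\Theta$ has at most $2^{i+1}$ nonzero entries.

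By convexity, we may take the entries of $z$ in $\{0,\pm2^{-i/2}\}$. At the cost of a factor $2$, we may take $z'$ in a $1/2$-net of the unit ball for each possible support. This leaves at most $\exp(C2^i\log(eN/2^i))$ pairs. Condition on $Y'$, and put $\theta=c2^{i/2}/\Lambda_{Y'}$. For each pair, \eqref{eq:subexp} gives
\[
\E\big[e^{\theta\langle Yz,Y'z'\rangle}\bigm|Y'\big]\le e^{C2^i}.
\]
Bounding the exponential of the maximum by the sum of the exponentials, we obtain
\[
\E[\Sigma_i\mid Y']\le C2^{i/2}\log(eN/2^i)\,\Lambda_{Y'} .
\]
Summing over $i$ in \eqref{eq:dec} yields
\[
\E\Lambda_Y^2\le\E\max_j\|Y_j\|^2+C\sqrt K\log(eN/K)\,(\E\Lambda_Y^2)^{1/2}.
\]
Together with \eqref{eq:maxY}, this proves the lemma.
\end{proof}

For $g\in\cL$, let $\rho_\pm(g)=|J_\pm|^{-1}\sum_{j\in J_\pm}\delta_{X_j(g)}$. Let $\bar\rho_\pm(g)$ be its expectation, which is a deterministic function of $g$.

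\begin{prop}[uniform law of large numbers]\label{prop:unif}
There is an event of probability one on which the following hold.
\begin{enumerate}[(i)]
\item For all large $k$ and all $g\in\cE_k$, we have $\frac1N\sum_jX_j(g)^2\le C\|g\|^2$.
\item For all sequences $r_k\to\infty$ and $g_k\in\cE_{k-r_k}$ with $\|g_k\|\le1$, we have $\W_2(\rho_\pm(g_k),\bar\rho_\pm(g_k))\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\|g\|\le1$, the variable $X_j(g)$ is a Lipschitz function of $\varphi_j$ with constant $2d_{\alpha_j}\|M_{\alpha_j}(g)\|\le CN/Q$. Thus $\Lambda(K,n)$ is $CN/Q$-Lipschitz on $\prod_\alpha\mathcal U(d_\alpha)$. By \eqref{eq:conc}, it exceeds its mean by $\varepsilon\sqrt N$ with probability at most $e^{-c\varepsilon^2Q}$, which is summable in $k$. By Lemma~\ref{lem:sparse} and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:as}
\limsup_{k\to\infty}N^{-1/2}\Lambda(\lceil\kappa N\rceil,k-r)\le C\big(D^{-r/2}+\sqrt\kappa\log(e/\kappa)\big)
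\end{equation}
for all integers $r\ge0$ and all rational $\kappa\in(0,1]$. The case $r=0$, $\kappa=1$ is (i).

Next, fix a rational $\theta$ and an integer $r\ge1$, and let $\phi(y)$ be $\cos\theta y$ or $\sin\theta y$. The unit ball of $\cE_{k-r}$ has a $1/r$-net with at most $(3r)^{ND^{-r}}$ points. Apply Lemma~\ref{lem:BL} at each of them, with $t^2=24D^{-r}\log(3r)$. Since $|J_\pm|\ge N/3$, the total failure probability is at most $2\exp(-ND^{-r}\log(3r))$, which is summable. Both $\int\phi\,d\rho_\pm(g)$ and $\int\phi\,d\bar\rho_\pm(g)$ are $C|\theta|$-Lipschitz in $g\in\cE_k$, by (i) and Proposition~\ref{prop:param}(i) respectively. So almost surely, for all these $\phi$ and $r$,
\begin{equation}\label{eq:net}
\limsup_{k\to\infty}\sup_{g\in\cE_{k-r},\,\|g\|\le1}\Big|\int\phi\,d\rho_\pm(g)-\int\phi\,d\bar\rho_\pm(g)\Big|\le\sqrt{24D^{-r}\log(3r)}+\frac{C|\theta|}r .
\end{equation}

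Assume \eqref{eq:as} and \eqref{eq:net}, and let $g_k$ be as in (ii). For each $r$, we eventually have $g_k\in\cE_{k-r}$. By (i), at most $CN/L^2$ indices satisfy $|X_j(g_k)|>L$. Letting $r\to\infty$ in \eqref{eq:as} therefore gives
\[
\lim_{L\to\infty}\limsup_{k\to\infty}\int_{|y|>L}y^2\,d\rho_\pm(g_k)(y)=0 .
\]
The measures $\bar\rho_\pm(g_k)$ have bounded fourth moments, by Lemma~\ref{lem:one}(i). Both sequences of measures are thus relatively compact for $\W_2$. Along any subsequence on which both converge, \eqref{eq:net} shows that the characteristic functions of the limits agree at every rational point. The limits are then equal, which proves (ii).
\end{proof}

\section{Asymptotic distribution and sharpness}\label{sec:asym}

Throughout this section we work on the event of Proposition~\ref{prop:unif}, which does not depend on $a$ or $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
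Let $f$ be the symbol of $a$. Since $\epsilon_n(a)\to0$, we can choose integers $r_k\to\infty$ with $r_k\le k/2$ and $r_k\,\epsilon_{\lfloor k/4\rfloor}(a)^2\to0$. Write $f^\flat=g+h$, where $g$ is the orthogonal projection of $f^\flat$ onto $\cE_{k-r_k}$. Then $\|g\|\le\sqrt{V_k}$. Each frequency of $h$ has support of diameter at least $k-r_k$, and has at most $r_k$ translates supported in $[1,k]$. By Cauchy--Schwarz and \eqref{eq:long},
\[
\|h\|^2\le r_k\,\epsilon_{\lfloor k/4\rfloor}(a)^2\to0 .
\]
Lemma~\ref{lem:exact} gives $X_j(f)=X_j(g)+X_j(h)$. Hence, by Propositions~\ref{prop:unif} and \ref{prop:param}(i),
\[
\W_2(\rho_\pm(f),\bar\rho_\pm(f))\le\W_2(\rho_\pm(g),\bar\rho_\pm(g))+C\|h\|=o\big(1+\sqrt{V_k}\big).
\]
By Lemma~\ref{lem:one}(i) and Proposition~\ref{prop:param}(iii), the law of $X_j(f)$ is within $o(1+\sqrt{V_k})$ of $\RN(0,V_k)$ in $\W_2$, uniformly in $j$. The same is then true of the mixture $\bar\rho_\pm(f)$, and so of $\rho_\pm(f)$.

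Now use \eqref{eq:split}. Removing the terms $\delta_{\alpha_j}$ moves $\mu_k$ by $o(1)$ in $\W_2$, by Proposition~\ref{prop:param}(iii). Thus
\[
\W_2\Big(\mu_k,\ \frac{|J_+|}N\RN(m_k,V_k)+\frac{|J_-|}N\RN(-m_k,V_k)\Big)=o\big(1+\sqrt{V_k}\big).
\]
By \eqref{eq:dim}, making the two weights equal transports a mass $O(N^{-1/2})$ over a distance $2|m_k|=o(N^{1/4})$. This costs $o(1)$, which proves \eqref{eq:main}.

Taking distances to $\delta_0$ gives \eqref{eq:mainvar}. If $\mu_k$ converges in $\W_2$, then \eqref{eq:mainvar} shows that $V_k$ and $m_k$ are bounded, so $\gamma_k$ has the same limit. A characteristic function $\cos(m\theta)e^{-V\theta^2/2}$ determines $V$ and $|m|$, so $V_k$ and $|m_k|$ converge. The converse is immediate from \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Lemma~\ref{lem:classical}, $V_k\to V(a)$. If $D=2$, then $m_k=0$. If $D$ is odd, then $\mathcal C_{k,\ell}$ is a single cell, and $|m_k|\le\|a_0\one_{\mathcal C_{k,\ell}}\|\to0$. If $D$ is even, then $m_k$ is $(2/\sqrt D)^k$ times the average of $a_0$ over $\mathcal C_{k,\ell}$. This tends to $0$ when $D\ge6$ and $a$ is bounded, and to $m$ when $D=4$ and $a$ is continuous.
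\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) For any eigenbasis, \eqref{eq:exact} gives
\[
\frac1N\sum_jF_j^2=\sum_j\langle\varphi_j|A_f|\varphi_j\rangle^2\le\sum_\alpha\Tr\big[(P_\alpha A_fP_\alpha)^2\big]=\frac{NV_k}Q .
\]
Equality holds when the basis diagonalizes every $P_\alpha A_fP_\alpha$. This is the analogue of the phenomenon found for cat maps in \cite{Sc}.

(ii) Let $\chi(x)$ be a multiple of $\cos(2\pi x/D)$ with mean square $1/\nu$ on $\Z_D$. Put
\[
a=\sum_{n\in\Z}\lambda_n\chi(x_n),\qquad \lambda_n=\frac1{\pi(n-1/2)} .
\]
Then $\epsilon_n(a)=O(n^{-1/2})$ and $a\circ R=a$. We have $\sum\lambda_n^2=1$, and partial fractions give $\sum_n\lambda_n\lambda_{n+t}=0$ for $t\ne0$. This proves the statements about \eqref{eq:V}. On the other hand,
\[
V_k=\Big(\sum_{n=\ell-k+1}^\ell\lambda_n\Big)^2\to\frac1{\pi^2}\log^2\frac\theta{1-\theta}.
\]
For odd $D$ we have $m_k\to0$ as above. For even $D$ we have $m_k=0$, since $\chi(0)+\chi(D/2)=0$. Now apply Theorem~\ref{thm:main}.

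(iii) Take an increasing sequence $k_n$, and put $N_n=D^{k_n}$. Let $C_n$ be the cell for $(k_n,\lfloor k_n/2\rfloor)$ whose digits are all zero. Then $a=\sum_nk_n\sqrt{N_n}\,\one_{C_n}$ lies in $L^p$ for all $p<2$. For $k=k_n$, its symbol is
\[
f=k\sqrt N\big(\one_{\{0\}}-1/N\big)+f',\qquad \|f'\|_{\mathbb A}\le\sum_{i<n}k_i\sqrt{N_i}+N_n\sum_{i>n}\frac{k_i}{\sqrt{N_i}} .
\]
If $k_n$ grows fast enough, then $\|f'\|_{\mathbb A}=o(k)$, and so $\|f'\|_\infty$ and $\|(f')^\flat\|$ are $o(k)$.

The first term of $f$ has Walsh coefficient $k/\sqrt N$ at each nonzero frequency supported in $[1,k]$. Using only the $(1-1/D)^2N$ frequencies with $\xi_1\ne0$ and $\xi_k\ne0$, we get $\sqrt{V_k}\ge k/2-o(k)\ge k/3$. This first term contributes at least $-k$ to every $F_j$. The contribution of $f'$ has mean square $o(k^2)$, by \eqref{eq:split}, \eqref{eq:m}, \eqref{eq:delta} and Proposition~\ref{prop:unif}(i). Hence $\mu_k((-\infty,-6\sqrt{V_k}))\to0$ along $k_n$. But $\gamma_k((-\infty,-7\sqrt{V_k}))\ge\frac12\P[\g<-7]$. Therefore $\W_2(\mu_k,\gamma_k)\ge c\sqrt{V_k}$ along $k_n$, while $V_k\to\infty$.
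\end{proof}

\section{Rate of convergence and extreme values}\label{sec:rate}

In this section $a$ is Lipschitz and $f$ is its symbol, which we omit from the notation. We have $c\le V_k\le C$ and $|m_k|\le C$. By Proposition~\ref{prop:param}(ii), $\max_\alpha|\delta_\alpha|\le Ck^2N^{-1/4}$. By Lemma~\ref{lem:one}(i), every moment of $F_j$ is bounded uniformly in $j$ and $k$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}(i)]
Let $\bar\mu_k=\E\mu_k$. By Lemma~\ref{lem:BL},
\[
\Var\Big(\frac1N\sum_jF_j^2\Big)\le\frac CN,\qquad \Var\mu_k((-\infty,y])\le\frac2N\max_j\P[|F_j|\ge|y|]\le\frac C{N(1+y^4)} .
\]
Since $\W_1$ is the $L^1$ distance between distribution functions, Minkowski's inequality shows that $\W_1(\mu_k,\bar\mu_k)$ is $O(N^{-1/2})$ in $L^2(\P)$. By Lemma~\ref{lem:one}(i) and Proposition~\ref{prop:param}(ii), $\bar\mu_k$ differs from $\frac1N\sum_j\RN(c_{\alpha_j},V_k)$ by $O(k^4N^{-1/2})$, both in $\W_1$ and in second moment.

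It remains to replace $c_{\alpha_j}$ by $\pm m_k$. The individual bound on $\delta_\alpha$ is too weak for this, but the first order terms cancel. Indeed, $(\operatorname{Id}\pm U^{Q/2})/2$ is the projection onto the span of the $\varphi_j$ with $j\in J_\pm$, so
\[
\frac1N\sum_{j\in J_\pm}\delta_{\alpha_j}=\pm\Big(\frac12\tau_{Q/2}(f)-\frac{|J_\pm|}Nm_k\Big)=O(N^{-1/2}).
\]
For $D\ge3$ we used $\tau_{Q/2}(f)=m_k$ and \eqref{eq:dim}. For $D=2$ we used $m_k=0$ and Lemma~\ref{lem:tr1}(iii).

Let $\phi$ be a $1$-Lipschitz function or $\phi(y)=y^2$, and put $\Phi(y)=\E\phi(y+\sqrt{V_k}\,\g)$. Then $|\Phi''|\le C$ everywhere, and $|\Phi'|\le C$ on $[-|m_k|,|m_k|]$, uniformly in $\phi$. Taylor's formula at $\pm m_k$, Proposition~\ref{prop:param}(ii) and \eqref{eq:dim} give
\[
\frac1N\sum_j\Phi(c_{\alpha_j})=\frac{\Phi(m_k)+\Phi(-m_k)}2+O(k^3N^{-1/2})=\int\phi\,d\gamma_k+O(k^3N^{-1/2}).
\]
By Kantorovich duality, this proves the $L^2(\P)$ bounds. The almost sure bounds follow from Chebyshev's inequality and the Borel--Cantelli lemma.
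\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(ii)]
The $X_j$ sum to zero over each eigenspace, so $\sum F_j^2-\sum X_j^2$ is deterministic. Lemma~\ref{lem:one}(i) gives $\Var (X_j^2)=2V_k^2+o(1)$, uniformly in $j$. Variables from different eigenspaces are independent.

Let $\varphi_i$ and $\varphi_j$ be distinct basis vectors of $E_\alpha$, and drop the index $\alpha$. Given $\varphi_i$, the vector $\varphi_j$ is uniform on the unit sphere of its orthogonal complement in $E_\alpha$. Let $M'$ be the compression of $M$ to that complement, and put $z=\langle\varphi_i|M^2|\varphi_i\rangle$. Then $\Tr M'=-X_i/d$ and $\Tr M'^2=s^2-2z+X_i^2/d^2$. Therefore
\[
\E[X_j^2\mid\varphi_i]=d^2\,\frac{(\Tr M')^2+\Tr M'^2}{d(d-1)}=\frac d{d-1}\Big(s^2-2z+\frac{2X_i^2}{d^2}\Big).
\]
Since $\Var z\le\Tr M^4/d^2\le\|M\|^2s^2/d^2$, the covariance of $X_i^2$ and $X_j^2$ is $O(\|M\|/d+d^{-2})=o(1/d)$. The covariances thus add up to $o(N)$, which proves (ii).
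\end{proof}

Gumbel laws for quadratic forms in the columns of a Haar matrix were proved in \cite{EM} when the rank is much smaller than the square root of the dimension. Here the ranks are much larger, and we use factorial moments.

\begin{proof}[Proof of Theorem~\ref{thm:rate}(iii)]
We have $\varsigma_jm_k=(-1)^{\alpha_j}m_k$ for every $D$, so $F_j-\varsigma_jm_k=X_j+\delta_{\alpha_j}$. Let $\mathcal A_j$ be the event that the modulus of this variable exceeds $\sqrt{V_k}(b_N+y/b_N)$.

Fix $r$, and condition on fewer than $r$ eigenvectors other than $\varphi_j$. Put $\alpha=\alpha_j$. Then $\varphi_j$ is uniform on the unit sphere of a subspace of $E_\alpha$ of dimension $d'>d_\alpha-r$. Whatever the values of the conditioned vectors, the compression $M'$ of $M_\alpha$ to this subspace satisfies
\[
\|M'\|\le\|M_\alpha\|,\qquad |\Tr M'|\le r\|M_\alpha\|,\qquad |\Tr M'^2-s_\alpha^2|\le2r\|M_\alpha\|^2 .
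\]
We have $X_j=(d_\alpha/d')(X'+\Tr M')$, where $X'$ is the variable of Lemma~\ref{lem:one} for the traceless part of $M'$. By Proposition~\ref{prop:param}(ii), part (ii) of that lemma applies to $\pm X'$, and all the shifts and changes of scale move the normalized threshold by $O(N^{-1/5})$. The conditional probability of $\mathcal A_j$ is therefore
\[
(1+o(1))\,\P\big[|\g|>b_N+y/b_N\big]=(1+o(1))\,\frac{e^{-y}}N,
\]
uniformly in $j$ and in the conditioning.

It follows that the $r$th factorial moment of $\sum_j\one_{\mathcal A_j}$ tends to $e^{-ry}$ for every $r$. So this count converges in law to a Poisson variable with mean $e^{-y}$, and it vanishes with probability tending to $\exp(-e^{-y})$. The final statement follows because $m_k$ is bounded and $b_N\sim\sqrt{2\log N}$.
\end{proof}

\end{document}
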